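\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\mathsf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rms}[1]{\langle #1\rangle_2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title{Entanglement breaking by two extendible channels\\ and quantum Darwinism for large systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
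We prove that the composition of two extendible quantum channels between systems of dimension at most $D$ is close in diamond norm to a measure-and-prepare channel, as soon as both can be extended to a number of outputs polynomial in $\log D$. For a single channel at least $D$ outputs are needed. In particular, antidegradable channels approximately break entanglement after $O(\log\log D)$ compositions, and this order is optimal. The proof uses recovery maps to reverse a two-step broadcast, gaining outputs with each reversal.

As the main application, we establish the objectivity of observables in quantum Darwinism for arbitrary collision models. The number of collisions required is polynomial in the number of qubits of the system, whatever the size of the fragments of the environment. Previous trace-norm bounds for fragments of arbitrary size require exponentially many fragments.
\end{abstract}

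\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum Darwinism, as developed by Ollivier, Poulin, and Zurek \cite{OPZ,Z}, accounts for the classical appearance of a quantum system by the way in which it is observed. Each observer intercepts only a fragment of the environment, and can therefore see only information that has spread to many fragments. Brand\~ao, Piani, and Horodecki \cite{BPH} turned one part of this picture, the \emph{objectivity of observables}, into a theorem valid for any dynamics. Let the system $A$ have dimension $D$, and let $\Lambda_t$ be the channel from $A$ to the $t$-th of $n$ fragments. Then there is one measurement $(M_\alpha)$ on $A$, the pointer observable, such that for most $t$
\begin{equation}\label{pointer}
\Lambda_t(\rho)\;\approx\;\cE_t(\rho)=\sum_\alpha \tr(M_\alpha\rho)\,\sigma_{t,\alpha}
\end{equation}
with suitable states $\sigma_{t,\alpha}$. Most observers thus receive only classical information, and all of it concerns the same observable.

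The known estimates for \eqref{pointer}, however, say nothing about large systems. The bound of \cite{BPH} reads
\begin{equation}\label{BPHbound}
\|\Lambda_t-\cE_t\|_\diamond\le\Big(\frac{27\ln 2\; D^6\log D}{n\,\delta^3}\Big)^{1/3}
\end{equation}
for all but $\delta n$ fragments. Qi and Ranard \cite{QR} made the exceptional set independent of $n$, but its size is still a power of $D$. A system of $N=\log_2D$ qubits therefore needs an environment with exponentially many fragments. It is pointed out in \cite{BPH} that the dependence on $D$ might be improved, although it cannot be removed. For general dynamics it is in fact necessarily exponential in $N$: by means of the antisymmetric state, a $D$-dimensional system can be distributed over $D-1$ fragments so that every $\Lambda_t$ is far from all channels of the form \eqref{pointer}.

This leaves open whether the exponential is present for the environments that occur in the theory of decoherence. There the fragments typically meet the system one after the other and then leave, as scattered photons do \cite{RZ}. Such dynamics are called collision models, or repeated interactions, and they include Lindblad evolutions whose output field is cut into time bins \cite{AP}. We show that for every collision model the exponential disappears. More precisely, there is a pointer observable such that, for every initial state of the system and a reference, the trace-norm error in \eqref{pointer} averaged over $t$ is
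\[
O\big((N^7/n)^{1/15}\big).
\]
Moreover, several randomly chosen fragments are approximately independent given the pointer outcome. Nothing is assumed about the interactions, which may vary from one collision to the next, or about the size of the fragments. If one only asks that a typical fragment be nearly unentangled with the system and the reference, then $n\gg N^3$ suffices. We also show that $n$ of order $N^2/\log N$ does not suffice.

Both results follow from a general theorem on quantum channels. A channel is \emph{$m$-extendible} if it is the one-output marginal of a channel with $m$ outputs. By the de Finetti theorem it is then close to a measure-and-prepare channel once $m\gg D^2$ \cite{CD,CKMR}, while $m=D-1$ is not enough. We prove that for the composition of \emph{two} extendible channels the threshold drops exponentially. It suffices that the first be $m$-extendible with $m\gg\log D$ and the second with $m\gg(\log D)^2$. To our knowledge, this is the first such estimate in diamond norm whose dependence on all the dimensions involved is logarithmic.

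\medskip

Before going on, we place these results in the literature. For a fixed initial state, logarithmic dependence on $D$ is known when the distance is measured in norms that restrict the allowed measurements \cite{BCY,BH,QR,LOCC}. Passing from these norms to the trace norm costs a power of the dimension of the system or of the fragment. This is harmless for a single fragment consisting of a few qubits, but not for large fragments. Powers of the dimension also appear in the optimal finite de Finetti theorems of \cite{JWX}. Energy constraints replace the dimension in \cite{KTPA,CLAT}, many-body systems are discussed in \cite{O}, and quantum Darwinism in specific collision models is studied in \cite{CCMPV}.

The question of when compositions of channels break entanglement goes back at least to \cite{LG,CMW}, and has mostly been studied for channels with positive partial transpose (PPT). The conjecture that two of those always suffice was recently refuted \cite{OAI}, and no fixed number is enough \cite{PPTk}. For positive results and for other classes of maps see \cite{P,DBH,AL}. The other standard class of channels with zero quantum capacity consists of the antidegradable, or $2$-extendible, channels. For these no exact statement can hold, and Corollary~\ref{cor:anti} determines the order of the number of compositions needed for the approximate one.

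Two ingredients of our proof are taken from earlier work. The chain rule is used to find a small conditional mutual information as in \cite{BCY,BH,BPH,QR}. The recovery maps of Fawzi and Renner \cite{FR} are used to build extensions as in the work of Li and Winter \cite{LW}. The new step is to reverse the direction of an extension and to iterate this.

\medskip

Section~\ref{sec:frame} fixes the notation and states the two results that we import. The composition theorems and the proposition on which they rest are formulated in Section~\ref{sec:comp}, and applied to collision models in Section~\ref{sec:darwin}. Their proofs occupy Sections~\ref{sec:rev} and~\ref{sec:proof}. The appendices contain two lemmas on measure-and-prepare channels and the examples giving lower bounds.

\section{The mathematical framework}\label{sec:frame}

All Hilbert spaces are finite-dimensional, and a system is denoted by the same letter as its Hilbert space. Subscripts on states indicate marginals. For a set of indices $J$ we put $X_J:=\bigotimes_{t\in J}X_t$, with $X_\emptyset:=\C$. A channel is understood to act as the identity on all systems other than its input. We write $[n]:=\{1,\dots,n\}$, and $D\ge2$ is always an integer.

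We use the trace distance $T(\rho,\sigma):=\frac12\|\rho-\sigma\|_1$, the fidelity $F(\rho,\sigma):=\|\sqrt\rho\sqrt\sigma\|_1$, and the Bures distance
\[
\db(\rho,\sigma):=\sqrt{1-F(\rho,\sigma)}\,.
\]
Both $T$ and $\db$ are metrics that do not increase under channels. The function $\db^2$ is jointly convex, and $\db^2\le T\le\sqrt2\,\db$, see \cite{W}. For two channels with input $A$, let $T_\diamond(\Lambda,\Lambda'):=\frac12\|\Lambda-\Lambda'\|_\diamond$. This is the supremum of $T(\Lambda(\rho),\Lambda'(\rho))$ over all states $\rho$ of $A$ and a reference.

For a state $\omega$ on $X\otimes Y$ define
\[
s(\omega):=\min\{\db(\omega,\sigma)\;|\;\sigma\text{ separable}\}.
\]
The function $s$ is $1$-Lipschitz with respect to $\db$ and does not increase under channels acting on $X$ or on $Y$. Its square is convex. For a non-negative random variable $\xi$ we write $\rms{\xi}:=(\Ex\,\xi^2)^{1/2}$. All random variables below take finitely many values.

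A channel of the form $\cE(\rho)=\sum_\alpha\tr(M_\alpha\rho)\sigma_\alpha$, with a POVM $(M_\alpha)$ and states $\sigma_\alpha$, is called \emph{measure-and-prepare}. These are exactly the entanglement-breaking channels \cite{HSR}. A \emph{pointer model} is a family $(\cE_t)$ of such channels that share one POVM, as in \eqref{pointer}. For a state $\rho$ on $A$ we denote by $\psi_\rho$ its purification given by the vector $\sum_j\sqrt\rho\,|j\rangle\otimes|j\rangle\in A\otimes Y$, where $Y\cong A$.

A channel $\Gamma:A\to X$ is \emph{$m$-extendible} if it is the average of the $m$ one-output marginals of a channel $A\to X^{\otimes m}$. After a random permutation of the outputs, each marginal equals $\Gamma$. Hence $\Gamma$ is also $m'$-extendible for $m'\le m$. The composition of an $m$-extendible and an $m'$-extendible channel is $mm'$-extendible.

Entropies are taken with the natural logarithm, and $I(U:W|Q)$ is the conditional mutual information. For any state on $W\otimes X_1\otimes\dots\otimes X_b$ the chain rule gives
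\begin{equation}\label{chain}
\sum_{j=0}^{b-1}I(X_{j+1}:W\,|\,X_1\cdots X_j)=I(X_1\cdots X_b:W)\le 2\ln\dim W .
\end{equation}
We rely on the following two results.

\medskip
\noindent{\bf (F1) Recovery.} {\em For every state $\eta$ on $U\otimes Q\otimes W$ there is a channel $\cR:Q\to W$ such that}
\[
\db\big(\eta_{UW},\cR(\eta_{UQ})\big)^2\le\tfrac12\,I(U:W|Q)_\eta\,.
\]
Indeed, \cite[Theorem~5.1]{FR} provides a channel $Q\to Q\otimes W$ that recovers $\eta$ from $\eta_{UQ}$ with fidelity at least $e^{-I(U:W|Q)/2}$, and we trace out $Q$.

\medskip
\noindent{\bf (F2) De Finetti.} {\em For every state $\eta$ on $Y\otimes X_1\otimes\dots\otimes X_m$ with $X_t=X$ for all $t$, the mean marginal $\frac1m\sum_t\eta_{X_tY}$ is within trace distance $2(\dim X)^2/m$ of a separable state.}

\medskip
This is \cite[Theorem~II.7$'$]{CKMR}, applied to the symmetrization of $\eta$. We shall use only that the bound tends to zero as $m\to\infty$.

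Finally, we introduce the states produced by a broadcast in two steps. A \emph{$(p,q,D)$-tree} consists of a state $\omega^0$ on $Y\otimes Z_1\otimes\dots\otimes Z_p$ and of channels
\[
\Gamma_g:Z_g\to X_{g,1}\otimes\dots\otimes X_{g,q}\,,\qquad g\in[p],
\]
where each of the systems $Y$, $Z_g$, and $X_{g,i}$ has dimension at most $D$. Its state is $\omega:=(\Gamma_1\otimes\dots\otimes\Gamma_p)(\omega^0)$. We call $Y$ the \emph{root} and the pairs $t=(g,i)$ the \emph{leaves}. The leaves with a given $g$ form a \emph{group}. No symmetry is required. If all leaves carry the same Hilbert space, the tree has a \emph{mean marginal} $\bar\omega:=\frac1{pq}\sum_t\omega_{X_tY}$.

\section{Composition theorems}\label{sec:comp}

We begin with the statement for two channels, which is a special case of a theorem on trees given afterwards.

\begin{theorem}\label{thm:two}{\bf (Two extendible channels)}\\
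Let $\Gamma_1:A\to Z$ and $\Gamma_2:Z\to X$ be channels between systems of dimension at most $D$, and let $b\in\N$. If $\Gamma_1$ is $4b$-extendible and $\Gamma_2$ is $8b^2$-extendible, then there is a measure-and-prepare channel $\cE$ with
\[
T_\diamond(\Gamma_2\circ\Gamma_1,\,\cE)\le 20\,\sqrt{\frac{\ln D}{b}}\;.
\]
\end{theorem}

In a collision model no two fragments need be alike. For this reason we need a version that treats the leaves individually.

\begin{theorem}\label{thm:tree}{\bf (Monogamy on trees)}\\
Let $b\in\N$ and let $\omega$ be the state of a $(4b,8b^2,D)$-tree. For a uniformly random leaf $t$,
\[
\rms{s(\omega_{X_tY})}\le 7\,\sqrt{\frac{\ln D}{b}}\;.
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The composition in Theorem~\ref{thm:two} is only $32b^3$-extendible. By Proposition~\ref{prop:ex}(a), this fact alone implies nothing when $32b^3<D$. What matters is that the intermediate system $Z$ is small.
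\item Neither hypothesis can be made up for by strengthening the other by a power of $\ln D$. By Proposition~\ref{prop:ex}(b), the conclusion can fail for a $p$-extendible $\Gamma_1$ and a $q$-extendible $\Gamma_2$ both when $p=\ln D/\ln(q+1)$ and when $q=\ln D/\ln(pq+1)$. In particular, the order $\ln D$ required of $\Gamma_1$ is optimal up to a factor $\ln\ln D$. We do not know whether the order $(\ln D)^2$ required of $\Gamma_2$ is optimal.
\item An error term is unavoidable. The erasure channel with transmission probability $1/m$ is $m$-extendible, and no composition of erasure channels with non-zero transmission breaks entanglement exactly.
\end{enumerate}
\end{remarks}

The mechanism behind both theorems is the following proposition. It exchanges the root of a tree with a typical leaf, at a cost that involves only $\ln D$.

\begin{proposition}\label{prop:rev}{\bf (Reversal)}\\
Let $b,p_0,q_0\in\N$, put $p=p_0b$ and $q=q_0b$, and let $\omega$ be the state of a $(p,q,D)$-tree. For each leaf $t$ there is a random $(q_0,\,p_0q,\,D)$-tree, with root $X_t$ and with a copy of $Y$ at every leaf, whose mean marginal $\bar\omega^{\,t}$ satisfies
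\[
\rms{\db(\omega_{X_tY},\bar\omega^{\,t})}\le 2\,\sqrt{\frac{\ln D}{b}}\;.
\]
The average is over a uniformly random leaf $t$ and the random choice of the new tree.
\end{proposition}

The reversed tree has $q/b^2$ times as many leaves as the original one, and the dimension bound is unchanged. If $q$ is large compared with $b^2$, we can therefore reverse again with a larger value of $b$. Repeating this yields arbitrarily large extensions with a summable error.

A channel is antidegradable if and only if it is $2$-extendible \cite{ML}. For such channels Theorem~\ref{thm:two} has the following consequence.

\begin{corollary}\label{cor:anti}
Let $\Gamma_1,\dots,\Gamma_m$ be composable antidegradable channels between systems of dimension at most $D$. Then there is a measure-and-prepare channel $\cE$ with
\[
T_\diamond(\Gamma_m\circ\dots\circ\Gamma_1,\,\cE)\le 57\,\sqrt{\ln D}\;2^{-m/6}.
\]
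\end{corollary}

\begin{proof}
For $m<6$ the right-hand side exceeds $1$. Otherwise let $b:=\lfloor 2^{m/3}/4\rfloor\ge 2^{m/3}/8$ and $m_1:=\lceil\log_2 4b\rceil$. Then $4b\le2^{m_1}<8b$ and $2^m\ge64b^3$, so that $2^{m-m_1}\ge8b^2$. Apply Theorem~\ref{thm:two} to the composition of the first $m_1$ channels and the composition of the remaining ones.
\end{proof}

Thus $3\log_2\log_2D+O(1)$ channels suffice at any fixed accuracy, whereas the de Finetti theorem would require a number of order $\log D$. By Proposition~\ref{prop:ex}(c), $\log_2\log_2D$ channels are not enough.

Proposition~\ref{prop:rev} is proved in Section~\ref{sec:rev}, and the two theorems are derived from it in Section~\ref{sec:proof}. We first turn to the application.

\section{Quantum Darwinism in collision models}\label{sec:darwin}

A \emph{collision model} on a system $A$ of dimension $D$ is a sequence of isometries
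\[
V_t:A\to A\otimes X_t\,,\qquad t\in[n],
\]
applied one after the other. The fragment $X_t$ is a probe that arrives in a fixed state, interacts with $A$, and leaves. Mixed probes are covered by including their purifying systems in $X_t$, and any free evolution of $A$ is absorbed into $V_t$. Since $V_t$ has finite-dimensional range, it is no restriction that $X_t$ is finite-dimensional. For $S\subset[n]$ we denote by $\Lambda_S:A\to X_S$ the channel from the initial state of the system to the fragments in $S$.

For an interval $J=\{t,\dots,t'\}$ let $V_J:=V_{t'}\cdots V_t:A\to A\otimes X_J$, and define
\[
\cS_J:=\operatorname{span}\big\{(\langle a|\otimes{\bf 1})V_J|a'\rangle\;\big|\;a,a'\in A\big\}\subset X_J\,.
\]
We need only three properties of these subspaces, all immediate from the definition.
\begin{itemize}
\item[(S1)] $\dim\cS_J\le D^2$.
\item[(S2)] For every initial state, the marginal of the final state on $X_J$ is supported in $\cS_J$.
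\item[(S3)] If $J$ is a disjoint union of intervals $J_1,J_2,\dots$, then $\cS_J\subset\cS_{J_1}\otimes\cS_{J_2}\otimes\cdots$.
\end{itemize}

\subsection{Entanglement of a typical fragment}

\begin{theorem}\label{thm:sep}
Consider a collision model, started in any state of $A$ and a reference $R$, and let $\omega$ be the final state. Then there are states $\sigma_t$, separable between $X_t$ and $R\otimes A$, such that
\[
\frac1n\sum_{t=1}^nT(\omega_{X_tRA},\sigma_t)\le 71\,\Big(\frac{(\ln D)^3}{n}\Big)^{1/6}.
\]
\end{theorem}

\begin{proof}
By enlarging $R$ we may assume that $\omega$ is pure. The claim is trivial for $n<32$, so let $n\ge32$ and $b:=\lfloor(n/32)^{1/3}\rfloor\ge(n/256)^{1/3}$.

Let $I\subset[n]$ be an interval of length $32b^3$, and let $Y$ be the support of the marginal of $\omega$ on all systems other than $X_I$. By purity, (S1), and (S2), we have $\dim Y\le D^2$. Cut $I$ into $4b$ intervals $J_g$ of length $8b^2$ and put $Z_g:=\cS_{J_g}$. By (S3), the inclusions $Z_g\subset\bigotimes_{t\in J_g}\cS_{\{t\}}$ exhibit $\omega$ as the state of a $(4b,8b^2,D^2)$-tree with root $Y$. The system $R\otimes A$ is obtained from $Y$ by a channel. Theorem~\ref{thm:tree} and $T\le\sqrt2\,\db$ therefore show that the trace distance of $\omega_{X_tRA}$ from the separable states, averaged over $t\in I$, is at most $14\sqrt{\ln D/b}$.

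Finally, $[n]$ can be covered by such intervals with total length at most $2n$. The average over $[n]$ is thus at most $28\sqrt{\ln D/b}$, and $28\cdot256^{1/6}<71$.
\end{proof}

By Proposition~\ref{prop:ex}(d), the exponent $3$ cannot be replaced by any number smaller than~$2$.

\subsection{The pointer observable}

In Theorem~\ref{thm:sep} the separable decomposition may depend on the fragment and on the initial state. The next theorem removes both dependences and treats several fragments at once.

\begin{theorem}\label{thm:darwin}{\bf (Objectivity of observables)}\\
For every collision model and every $k\in[n]$ there are a POVM $(M_\alpha)$ on $A$ and states $\sigma_{t,\alpha}$ on $X_t$ with the following property. Define
\[
\cE_S(\cdot):=\sum_\alpha\tr(M_\alpha\,\cdot\,)\bigotimes_{t\in S}\sigma_{t,\alpha}\,.
\]
Then, for every state $\rho$ of $A$ and a reference, and for a uniformly random $k$-element subset $S\subset[n]$,
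\[
\Ex\;T\big(\Lambda_S(\rho),\cE_S(\rho)\big)\le 63\,\Big(\frac{k^{16}(\ln D)^7}{n}\Big)^{1/15}.
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The pointer model is independent of $\rho$, but the small set of fragments on which it fails may depend on $\rho$. In this respect the statement is weaker than \eqref{BPHbound}. This is forced as soon as $n$ is allowed to be smaller than $D/2$: by Proposition~\ref{prop:ex}(e), the initial state can carry the address of a fragment to which a qubit is then delivered.
\item An environment with finite memory is covered by counting the memory as part of $A$. In particular, the probes may start in a matrix product state of bond dimension $\chi$, since such states are generated sequentially \cite{SSVCW}. One then replaces $D$ by $D\chi$.
\item As in \cite{BPH}, the states $\sigma_{t,\alpha}$ need not be distinguishable. Whether the fragments actually reveal the outcome $\alpha$ depends on the interaction.
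\end{enumerate}
\end{remarks}

We first construct a pointer observable for a single block of collisions. Put $K:=2\ln D$, so that $\dim\cS_J\le e^K$.

\begin{lemma}\label{lem:block}
Let $m\in\N$ and let $I$ be an interval of length $32m^7$. For $t\in I$ let $\Phi_t:\cS_I\to X_t$ be the inclusion into $X_I$ followed by the partial trace. There is a pointer model $(\cE_t)_{t\in I}$ on $\cS_I$ such that, for every state $\eta$ of $\cS_I$ and a reference,
\[
\frac1{|I|}\sum_{t\in I}T\big(\Phi_t(\eta),\cE_t(\eta)\big)\le22\sqrt{K/m}\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimax} it suffices to fix a full-rank state $\rho$ on $\cS_I$ and to find a pointer model with average error at most $15\sqrt{2K/m}$ on $\omega:=\psi_\rho$. We regard $\omega$ as a state on $X_I\otimes Y$, with $\dim Y\le e^K$.

Let $b:=m^2$, $p:=4b$, and $q:=8b^2$, so that $|I|=mpq$. Label the elements of $I$ in lexicographic order by $(r,g,i)\in[m]\times\Z_p\times\Z_q$, and call $r$ the row. A \emph{sample} is a tuple $\bt=(t_1,\dots,t_m)$ with $t_r$ in row $r$. Below, $\bt$ is a uniformly random sample.

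We first show that a sample is nearly classical. Fix shifts $(u_r,v_r)\in\Z_p\times\Z_q$ for $r\in[m]$. The $pq$ samples
\[
\bt(g,i):=\big((r,\,g+u_r,\,i+v_r)\big)_{r\in[m]}
\]
partition $I$. Let $J_{r,g}$ be the interval $\{(r,g+u_r,i)\,|\,i\in\Z_q\}$ and let $Z_g:=\bigotimes_r\cS_{J_{r,g}}$. By (S3),
\[
\cS_I\subset\bigotimes_gZ_g\qquad\text{and}\qquad Z_g\subset\bigotimes_i\Big(\bigotimes_{t\in\bt(g,i)}\cS_{\{t\}}\Big).
\]
Hence $\omega$ is the state of a $(p,q,D^{2m})$-tree whose leaves are these samples. For uniformly random shifts, each $\bt(g,i)$ is a uniformly random sample. Theorem~\ref{thm:tree} thus gives $\rms{s(\omega_{X_\bt Y})}\le7\sqrt{mK/b}=7\sqrt{K/m}$. By Lemma~\ref{lem:mp} there are measure-and-prepare channels $\mathcal F_\bt:\cS_I\to X_\bt$ with
\begin{equation}\label{sample1}
\rms{\db\big(\omega_{X_\bt Y},\mathcal F_\bt(\omega)\big)}\le14\sqrt{K/m}\,.
\end{equation}

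Next we recover a single fragment from a sample. Let $t$ lie in row $r$. By (F1) there is a channel $\cR_{t,\bt}:X_\bt\to X_t$, which discards $X_{t_1},\dots,X_{t_r}$, such that
\[
\db\big(\omega_{X_tY},\cR_{t,\bt}(\omega_{X_\bt Y})\big)^2\le\tfrac12\,I(X_t:Y\,|\,X_{t_{r+1}}\cdots X_{t_m}).
\]
Let $t\in I$ be uniform and independent of $\bt$. Then its row $r$ is uniform and, given $r$, the tuple $(t,t_{r+1},\dots,t_m)$ has the same law as $(t_r,t_{r+1},\dots,t_m)$. The chain rule \eqref{chain}, with the rows taken in decreasing order, yields
\begin{equation}\label{sample2}
\rms{\db\big(\omega_{X_tY},\cR_{t,\bt}(\omega_{X_\bt Y})\big)}\le\sqrt{K/m}\,.
\end{equation}

Now define $\cE_t:=\Ex_\bt\,\cR_{t,\bt}\circ\mathcal F_\bt$. This is a pointer model, since the measurement consists of drawing $\bt$ and then performing the measurement of $\mathcal F_\bt$, and neither involves $t$. By \eqref{sample1}, \eqref{sample2}, the triangle inequality, and convexity of $\db^2$, we have $\rms{\db(\omega_{X_tY},\cE_t(\omega))}\le15\sqrt{K/m}$. The required bound follows from $T\le\sqrt2\,\db$.
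\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:darwin}]
Let $m\in\N$ and $n_0:=32m^7$. Cut $[n]$ into blocks $I$ of length $n_0$ and a remainder of fewer than $n_0$ elements. For each block take the POVM $(M^I_{\alpha_I})$ and the prepared states from Lemma~\ref{lem:block}. Extend this POVM to $X_I$ by adding the projection onto $\cS_I^\perp$ to one of its elements. For $\alpha=(\alpha_I)_I$ put
\[
M_\alpha:=V_{[n]}^*\Big({\bf 1}\otimes\bigotimes_IM^I_{\alpha_I}\Big)V_{[n]}\,.
\]
For $t$ in a block $I$, let $\sigma_{t,\alpha}$ be the state prepared on the outcome $\alpha_I$. For $t$ in the remainder choose it arbitrarily.

Let $\omega$ be the final state of all systems. For $t$ in a block $I$ put $e_t:=T(\Phi_t(\omega),\cE_t(\omega))$, where both channels act on $\cS_I$ and everything outside $X_I$ is the reference. This is well defined by (S2). For $t$ in the remainder put $e_t:=1$. By Lemma~\ref{lem:block},
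\[
\frac1n\sum_te_t\le22\sqrt{K/m}+\frac{n_0}{n}\,.
\]
Suppose that the elements of $S$ lie in distinct blocks. Then $\Lambda_S(\rho)$ and $\cE_S(\rho)$ are marginals of $(\bigotimes_{t\in S}\Phi_t)(\omega)$ and $(\bigotimes_{t\in S}\cE_t)(\omega)$. Replacing one factor at a time gives
\[
T\big(\Lambda_S(\rho),\cE_S(\rho)\big)\le\sum_{t\in S}e_t\,.
\]
The same inequality is trivial if $S$ meets the remainder. The probability that two elements of $S$ share a block is at most $\binom k2n_0/n$. Altogether,
\begin{equation}\label{opt}
\Ex\;T\big(\Lambda_S(\rho),\cE_S(\rho)\big)\le22\,k\sqrt{K/m}+\frac{32\,k^2m^7}{n}\,.
\end{equation}

Let $x:=(k^{16}K^7/n)^{1/15}$. If $4x^2>k^2K$, then $45x>1$. Otherwise choose $m:=\lceil k^2K/(4x^2)\rceil\le k^2K/(2x^2)$, for which the right-hand side of \eqref{opt} is at most $44x+x/4$. In both cases the error is at most $45x$, and $45\cdot2^{7/15}<63$.
\end{proof}

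\section{Reversing a tree: Proof of Proposition~\ref{prop:rev}}\label{sec:rev}

Let $\eta$ be a state on $W\otimes X_1\otimes\dots\otimes X_N$ with $\dim W\le D$. For an index $t$ and a set of indices $J\not\ni t$, fix by (F1) a channel $\cR^W_{t,J}:X_J\to W$ such that
\[
\delta^W_{t,J}:=\db\big(\eta_{X_tW},\cR^W_{t,J}(\eta_{X_tX_J})\big)\qquad\text{satisfies}\qquad(\delta^W_{t,J})^2\le\tfrac12\,I(X_t:W|X_J).
\]
In words, $\cR^W_{t,J}$ manufactures from the systems in $J$ a substitute for $W$ whose joint state with $X_t$ is nearly correct.

\begin{lemma}\label{lem:sampling}
Let $(t_1,\dots,t_b)$ be a random tuple of distinct indices, and let $j$ be uniform in $\{0,\dots,b-1\}$ and independent of it. If $(t,J)$ has the same law as $(t_{j+1},\{t_1,\dots,t_j\})$, then $\Ex\,(\delta^W_{t,J})^2\le(\ln D)/b$.
\end{lemma}

\begin{proof}
For each value of the tuple, \eqref{chain} bounds the average over $j$ of the conditional mutual information by $2(\ln D)/b$.
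\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rev}]
The idea is as follows. The other members of the group of $t$ are used to manufacture many substitutes for everything outside that group. Each substitute contains all the remaining groups, and these are used to manufacture many substitutes for $Y$.

\smallskip
\noindent{\em The outside of a group.} Purify $\omega^0$ with a system $E$ and apply Stinespring isometries $Z_g\to X_{g,1}\otimes\dots\otimes X_{g,q}\otimes F_g$ of the channels $\Gamma_g$. This gives a pure state $\Psi$ that extends $\omega$. Let
\[
O_g:=Y\otimes E\otimes\bigotimes_{h\ne g}\big(X_{h,1}\otimes\dots\otimes X_{h,q}\otimes F_h\big),
\]
and let $W_g\subset O_g$ be the support of $\Psi_{O_g}$. The Schmidt rank of $\Psi$ between $O_g$ and the rest is at most $\dim Z_g$, so that $\dim W_g\le D$. We regard $\Psi$ as a state on $X_{g,1}\otimes\dots\otimes X_{g,q}\otimes F_g\otimes W_g$.

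From now on $t=(g,i)$ is a uniformly random leaf.

\smallskip
\noindent{\em First step: substitutes for $W_g$.} Draw $j$ uniformly from $\{0,\dots,b-1\}$. Then draw, uniformly at random, pairwise disjoint $j$-element sets $J_1,\dots,J_{q_0}$ of leaves of the group $g$ other than $t$. This is possible because $q_0j\le q-1$.

Given $g$, each pair $(t,J_a)$ has the law described in Lemma~\ref{lem:sampling} for a uniformly random tuple of $b$ distinct leaves of the group $g$. We apply the lemma to $\Psi$ with $W=W_g$, and put
\[
\bar\sigma:=\frac1{q_0}\sum_{a=1}^{q_0}\cR^{W_g}_{t,J_a}(\omega_{X_tX_{J_a}}).
\]
Convexity of $\db^2$ gives
\begin{equation}\label{stepA}
\rms{\db(\Psi_{X_tW_g},\bar\sigma)}\le\sqrt{(\ln D)/b}\,.
\end{equation}

\smallskip
\noindent{\em Second step: substitutes for $Y$.} Draw $j'$ uniformly from $\{0,\dots,b-1\}$. Then draw, uniformly at random, pairwise disjoint $j'$-element subsets $G_1,\dots,G_{p_0}$ of $[p]\setminus\{g\}$. This is possible because $p_0j'\le p-1$. Identify $[q]$ with $\Z_q$, draw independent uniform shifts $u_h\in\Z_q$ for $h\ne g$, and define
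\[
J'_{a,c}:=\{(h,\,u_h+c)\;|\;h\in G_a\},\qquad a\in[p_0],\ c\in\Z_q\,.
\]
These $p_0q$ sets of leaves are pairwise disjoint and avoid the group $g$.

Each pair $(t,J'_{a,c})$ has the law described in Lemma~\ref{lem:sampling} for the following tuple: choose $b$ distinct groups uniformly at random and, independently, a uniform leaf in each of them. We apply the lemma to $\omega$ with $W=Y$.

Define a channel $\Gamma':W_g\to Y^{\otimes p_0q}$ by including $W_g$ into $O_g$, applying $\cR^Y_{t,J'_{a,c}}$ to $X_{J'_{a,c}}$ for all $(a,c)$, and discarding everything else. Let $\bar\Gamma':W_g\to Y$ be the average of its one-output marginals. Then
\[
\bar\Gamma'(\Psi_{X_tW_g})=\frac1{p_0q}\sum_{a,c}\cR^Y_{t,J'_{a,c}}(\omega_{X_tX_{J'_{a,c}}}),
\]
and therefore
\begin{equation}\label{stepB}
\rms{\db\big(\omega_{X_tY},\bar\Gamma'(\Psi_{X_tW_g})\big)}\le\sqrt{(\ln D)/b}\,.
\end{equation}

\smallskip
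\noindent{\em The new tree.} Starting from $\omega$, apply the channels $\cR^{W_g}_{t,J_a}$ to the disjoint systems $X_{J_a}$, and keep only their outputs and $X_t$. This gives a state on $X_t\otimes W_g^{\otimes q_0}$ with mean marginal $\bar\sigma$. Together with the channel $\Gamma'$ on each copy of $W_g$, it defines a $(q_0,p_0q,D)$-tree with root $X_t$, because $X_t$, $W_g$, and $Y$ all have dimension at most $D$. The mean marginal of this tree is $\bar\omega^{\,t}=\bar\Gamma'(\bar\sigma)$. Since $\bar\Gamma'$ does not increase $\db$,
\[
\db(\omega_{X_tY},\bar\omega^{\,t})\le\db\big(\omega_{X_tY},\bar\Gamma'(\Psi_{X_tW_g})\big)+\db(\Psi_{X_tW_g},\bar\sigma).
\]
The claim follows from \eqref{stepA}, \eqref{stepB}, and Minkowski's inequality.
\end{proof}

\section{Proof of the composition theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Fix $D$. Let $\Delta(b)$ be the supremum of $\rms{s(\omega_{X_tY})}$ over all $(4b,8b^2,D)$-trees. Let $\bar\Delta(b)$ be the supremum of $s(\bar\omega)$ over those among them whose leaves all carry the same Hilbert space. Convexity of $s^2$ gives $\bar\Delta(b)\le\Delta(b)$. By (F2) and $\db^2\le T$,
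\begin{equation}\label{terminal}
\bar\Delta(b)^2\le\frac{2D^2}{32\,b^3}\,.
\end{equation}

Apply Proposition~\ref{prop:rev} with $p_0=4$ and $q_0=8b$. The reversed trees have the parameters
\[
(q_0,\,p_0q)=(8b,\,32b^2)=\big(4\cdot(2b),\,8\cdot(2b)^2\big).
\]
They are thus of the same type as the original tree, with $b$ doubled. As $s$ is symmetric in the two parties, we have $s(\bar\omega^{\,t})\le\bar\Delta(2b)$. As $s$ is also $1$-Lipschitz, it follows that
\[
\Delta(b)\le2\sqrt{\frac{\ln D}{b}}+\bar\Delta(2b).
\]
Iterating $\ell$ times, and using $\bar\Delta\le\Delta$ in between, we obtain
\[
\Delta(b)\le2\sqrt{\frac{\ln D}{b}}\;\sum_{r=0}^{\ell-1}2^{-r/2}+\bar\Delta(2^\ell b).
\]
By \eqref{terminal} the last term vanishes as $\ell\to\infty$. Since $2/(1-2^{-1/2})<7$, the theorem follows.
\end{proof}

The power of $D$ in the de Finetti theorem enters only through the term that disappears in the limit. This is why the final estimate contains nothing but $\ln D$.

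\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Lambda:=\Gamma_2\circ\Gamma_1$ and let $\rho$ be a full-rank state on $A$. Apply a $4b$-output extension of $\Gamma_1$ to $\psi_\rho$, and then an $8b^2$-output extension of $\Gamma_2$ to each output. This is a $(4b,8b^2,D)$-tree with mean marginal $\Lambda(\psi_\rho)$. By Theorem~\ref{thm:tree} and convexity of $s^2$,
\[
s(\Lambda(\psi_\rho))\le7\sqrt{(\ln D)/b}\,.
\]
Lemma~\ref{lem:mp} provides a measure-and-prepare channel $\cE^\rho$ with
\[
T\big(\Lambda(\psi_\rho),\cE^\rho(\psi_\rho)\big)\le14\sqrt2\,\sqrt{(\ln D)/b}\,.
\]
Since $14\sqrt2<20$, Lemma~\ref{lem:minimax} with $n=1$ gives a single channel $\cE$ that works for all inputs.
\end{proof}

\appendix
\section*{Appendices}
The first appendix explains how to pass from separable states to measure-and-prepare channels. Both arguments are standard, and we include them to have the precise constants. The second appendix collects the examples referred to in the text.

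\section{Lemmas on measure-and-prepare channels}

\begin{lemma}\label{lem:mp}
Let $\Lambda:A\to X$ be a channel and $\rho$ a full-rank state on $A$. Then there is a measure-and-prepare channel $\cE$ with $\db(\Lambda(\psi_\rho),\cE(\psi_\rho))\le2\,s(\Lambda(\psi_\rho))$.
\end{lemma}

\begin{proof}
Let $\omega:=\Lambda(\psi_\rho)$ and $\tau:=\omega_Y=\rho^{\mathsf T}$. Let $\sigma=\sum_\alpha\sigma_\alpha\otimes\tau_\alpha$ be a separable state with $\sigma_Y$ invertible, where the $\sigma_\alpha$ are states and $\tau_\alpha\ge0$. The positive operator
\[
L:=\sigma_Y^{-1/2}\big(\sigma_Y^{1/2}\tau\,\sigma_Y^{1/2}\big)^{1/2}\sigma_Y^{-1/2}
\]
on $Y$ satisfies $L\sigma_YL=\tau$. If $\varphi$ is a purification of $\sigma$, then $L\varphi$ is a purification of $L\sigma L$. Hence
\[
F(\sigma,L\sigma L)\ge\langle\varphi,L\varphi\rangle=\tr(\sigma_YL)=F(\sigma_Y,\tau)\ge F(\sigma,\omega),
\]
and the triangle inequality gives $\db(\omega,L\sigma L)\le2\,\db(\omega,\sigma)$.

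The operators $M_\alpha:=(\tau^{-1/2}L\tau_\alpha L\tau^{-1/2})^{\mathsf T}$ form a POVM. We have $\tr_A(M_\alpha\psi_\rho)=\tau^{1/2}M_\alpha^{\mathsf T}\tau^{1/2}=L\tau_\alpha L$. Thus $\cE:=\sum_\alpha\tr(M_\alpha\,\cdot\,)\sigma_\alpha$ satisfies $\cE(\psi_\rho)=L\sigma L$. Separable states with invertible marginal are dense among all separable states, and the set of measure-and-prepare channels is compact. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:minimax}
Let $\Lambda_t:A\to X_t$, $t\in[n]$, be channels and let $\varepsilon'>\varepsilon\ge0$. Suppose that for every full-rank state $\rho$ on $A$ some pointer model $\cE=(\cE_t)$ satisfies
\[
f(\cE,\rho):=\frac1n\sum_tT\big(\Lambda_t(\psi_\rho),\cE_t(\psi_\rho)\big)\le\varepsilon .
\]
Then there is one pointer model with $\frac1n\sum_tT(\Lambda_t(\eta),\cE_t(\eta))\le\varepsilon'$ for all states $\eta$ of $A$ and a reference.
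\end{lemma}

\begin{proof}
Pointer models form a convex set, because the random choice between two models can be made part of the measurement. The function $f$ is convex and continuous in $\cE$. It is continuous in $\rho$, uniformly in $\cE$, so that $\inf_\cE f(\cE,\rho)\le\varepsilon$ holds for all states $\rho$.

Moreover, $f$ is concave in $\rho$. Indeed, it can be computed with any purification of $\rho$. If $\varphi_0$ and $\varphi_1$ purify $\rho_0$ and $\rho_1$, then $\sqrt\lambda\,\varphi_0\otimes|0\rangle+\sqrt{1-\lambda}\,\varphi_1\otimes|1\rangle$ purifies $\lambda\rho_0+(1-\lambda)\rho_1$, and dephasing the last factor does not increase $T$.

The set of states is compact and convex. Sion's minimax theorem \cite{Si} therefore gives $\inf_\cE\sup_\rho f=\sup_\rho\inf_\cE f\le\varepsilon$. Finally, every state $\eta$ with marginal $\rho$ on $A$ is obtained from $\psi_\rho$ by a channel acting on the reference.
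\end{proof}

\section{Lower bounds}

We say that a channel is \emph{far from classical} if, on some input with a reference, its output has trace distance at least $1/2$ from every separable state. Its distance $T_\diamond$ from every measure-and-prepare channel is then at least $1/2$. Part (a) below is the well-known example of the antisymmetric state \cite{CSW,LW}.

\begin{proposition}\label{prop:ex}\leavevmode
\begin{itemize}
\item[\rm(a)] There is a $(D-1)$-extendible channel between systems of dimension $D$ that is far from classical.
\item[\rm(b)] Let $p,q\ge2$, and let $D=(q+1)^p$ or $D=(pq+1)^q$. In both cases there are a $p$-extendible $\Gamma_1$ and a $q$-extendible $\Gamma_2$, between systems of dimension at most $D$, such that $\Gamma_2\circ\Gamma_1$ is far from classical.
\item[\rm(c)] For $D=2^{2^m}$ there are $m$ antidegradable channels, between systems of dimension at most $D$, whose composition is far from classical.
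\item[\rm(d)] Let $N\ge4$ be a power of $2$. There are a collision model on $N$ qubits with $n\ge N^2/(16\log_2N)$, and an initial state with a reference $R$, such that every $\omega_{X_tR}$ has trace distance at least $1/2$ from the separable states.
\item[\rm(e)] There is a collision model with $D=2n$ in which every $\Lambda_{\{t\}}$ is far from classical.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L_d:=\bigwedge^{d-1}\C^d\subset(\C^d)^{\otimes(d-1)}$. This space has dimension $d$ and describes $d-1$ particles. Let $\Omega_d\in\C^d\otimes L_d$ be the totally antisymmetric unit vector, whose first factor serves as the reference. The swap of the reference with any particle has expectation $-1$ in $\Omega_d$, and non-negative expectation in every separable state. Hence the joint state of the reference and one particle has trace distance at least $1/2$ from the separable states. The same holds if there are several references and the particle carries a classical label saying to which of them it belongs. One then uses the swap controlled by the label.

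(a) Take the channel $L_D\to\C^D$ that keeps a random particle, with input $\Omega_D$.

(b) In the first case let $A=L_{q+1}^{\otimes p}$, with input $\Omega_{q+1}^{\otimes p}$. The channel $\Gamma_1$ keeps a random factor together with its label. The channel $\Gamma_2$ measures and retains the label, and keeps a random one of the $q$ particles. In the second case let $A=L_{pq+1}$, with input $\Omega_{pq+1}$, and divide its particles into $p$ blocks of size $q$. The channel $\Gamma_1$ keeps a random block, and $\Gamma_2$ keeps a random particle of that block.

(c) Start with $2^m$ qubits, each maximally entangled with a reference qubit. Each channel measures and retains the labels written so far, keeps the first or the second half of the remaining qubits with equal probability, and appends its choice as a new label. Such a channel is $2$-extendible. After $j$ steps there are $j+2^{m-j}\le2^m$ qubits, labels included. At the end a single qubit remains, maximally entangled with the reference qubit named by the labels. The projection onto that Bell state, controlled by the labels, has expectation $1$, whereas its expectation in separable states is at most $1/2$.

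(d) Let $d:=N/2$ and $\ell:=\lfloor d/\log_2d\rfloor$. Start with $L_d^{\otimes\ell}$ in the state $\Omega_d^{\otimes\ell}$. Emit the particles of the first factor one at a time, using the inclusions $\bigwedge^{j}\C^d\subset\bigwedge^{j-1}\C^d\otimes\C^d$, then those of the second factor, and so on. This takes $n=\ell(d-1)\ge d^2/(4\log_2d)\ge N^2/(16\log_2N)$ steps. At every stage, what has not yet been emitted lives in a space of dimension at most $2^dd^\ell\le2^N$. We embed these spaces into $A=(\C^2)^{\otimes N}$ and extend the inclusions to isometries $A\to A\otimes\C^d$. Every fragment is then antisymmetric with one of the references.

(e) Let $A=\C^n\otimes\C^2$. At time $t$, swap the qubit of $A$ with a fresh probe qubit, controlled on the first factor being $|t\rangle$. On inputs with first factor $|t\rangle$, the channel $\Lambda_{\{t\}}$ transmits the qubit perfectly.
\end{proof}

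\end{document}
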